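\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}\newcommand{\LL}{\Lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The sharp dimension of bifurcation sets]{Bifurcation Sets of Elliptic Boundary Value Problems; The Sharp Dimension Bound}
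\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed subsets of a parameter manifold are bifurcation sets of
nonlinear elliptic boundary value problems whose principal part is prescribed up to a
summand independent of the parameter. Their least covering dimension is $d-q$, where $d$ is
the number of parameters and $q$ is the dimension of the first skeleton on which the
$J$-image of the index bundle is nonzero.
\end{abstract}
\maketitle

\section{Introduction}

Pejsachowicz proved in \cite{Pe1} that a family of Fredholm maps whose linearization $L$
along the trivial branch is invertible at some point must bifurcate if $J(\Ind L)\ne0$. In
\cite{Pe2} he estimated the dimension of the set $B$ of bifurcation points by means of the
Stiefel--Whitney and Wu classes of $\Ind L$. His main theorem concerns elliptic problems
parametrized by an orientable $d$-manifold, whose leading coefficients do not depend on the
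parameter near the boundary. It gives $\dim B\ge d-2(p-1)$ when an odd prime $p$ does not
divide the degree of the symbol on an embedded sphere of dimension $2(p-1)$.

Here we find the optimal estimate for every family of principal symbols. If $q$ is the
dimension of the first skeleton of the parameter manifold on which $J(\Ind L)\neq0$, then
$\dim B\ge d-q$. This requires neither orientability nor any restriction near the
boundary. Equality is attained by a semilinear problem with the given principal part,
enlarged by auxiliary equations whose principal part does not depend on the parameter. In
fact we characterize all the closed sets which occur as bifurcation sets of such problems.
An example shows that the auxiliary equations cannot always be omitted.

The method is the following. The class $J(\Ind L)$ lies in a generalized cohomology group
and, if $B$ does not disconnect, it is supported on $B$. Hence $B$ cannot be deformed away
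from a complex on which this class is nonzero. In the other direction, a fiber homotopy
trivialization of $\Ind L$ off $B$ gives a finite dimensional nonlinearity without
nontrivial zeroes. The main point is to replace it with terms of a differential equation,
which have to be local. We use auxiliary unknowns that are forced to be almost constant,
with values close to the coordinates of an element of the kernel.

Dimension estimates based on the index bundle go back to Fitzpatrick and Pejsachowicz
\cite{FP} and Bartsch \cite{Ba}. Waterstraat \cite{Wa} showed, under the hypotheses on
characteristic classes used in \cite{Pe2}, that $B$ is not a contractible space. The
existence theorem for elliptic problems was extended in \cite{Pe3} to boundary operators
depending on the parameter. The closest antecedent of our converse is the theorem of Ize
\cite{Iz} that, at an isolated singular point of an abstract problem, the vanishing of a
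$J$-type invariant permits a nonlinearity without bifurcation. Lemma \ref{le:phi} is a
global form of his idea. Our numerical criterion rests on the relation between the
$\hat A$-genus and the $J$-homomorphism found in \cite{MK,AH}.

Section 2 contains the statements. In section 3 we deal with abstract Fredholm maps, and in
section 4 we prove the results on boundary value problems. Section 5 is devoted to complex
coefficients and to examples.

\section{The main theorem}

Let $\LL$ be a closed connected smooth manifold of dimension $d\geq1$, and let
$\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. (On a
disconnected set the problem splits into one problem for each component.) For
$u\colon\bar\Omega\to\R^m$ we study
\begin{equation}\label{bvp}
\begin{cases}
\mathcal F(\la,x,u,\dots,D^ku)=0,& x\in\Omega,\\
\mathcal G^i(\la,x,u,\dots,D^{k_i}u)=0,& x\in\partial\Omega,\ 1\le i\le r,
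\end{cases}
\end{equation}
where $\mathcal F,\mathcal G^i$ are smooth and $u\equiv0$ is a solution for all
$\la\in\LL$. A point $\la_*$ is a \emph{bifurcation point} if there are solutions
$(\la_j,u_j)\to(\la_*,0)$ in $\LL\times C^\infty(\bar\Omega;\R^m)$ with $u_j\ne0$. These
points form the \emph{bifurcation set} $B$. We write $(\cL_\la,\cB_\la)$ for the
linearization at $u\equiv0$. The hypotheses of \cite{Pe2} are:
\begin{itemize}
\item[$H_1)$] Each $\cL_\la$ is elliptic and properly elliptic at the boundary, and
$\cB_\la$ satisfies the Shapiro--Lopatinskij condition.
\item[$H_2)$] For some $\nu\in\LL$ the problem $\cL_\nu u=f$, $\cB_\nu u=g$ has exactly one
smooth solution for all smooth $f,g$.
\item[$H_3)$] The leading coefficients of $\cB_\la$ do not depend on $\la$, and neither do
those of $\cL_\la$ outside a compact set $K_0\subset\Omega$.
\end{itemize}
We will use $H_3$ only in order to write down an explicit integral.

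A \emph{principal part} $\cP$ is a family of linear problems satisfying $H_1$ and
consisting of leading terms only. We assume that its index is $0$, and denote its index
bundle by $\eta\in\widetilde{KO}(\LL)$. We say that \eqref{bvp} is \emph{of type} $\cP$ if
it satisfies $H_1,H_2$ and the principal part of its linearization is either $\cP$ or
$\cP\oplus\mathcal Q$, where $\mathcal Q$ is an elliptic problem of order $k$ independent
of $\la$. Lower order terms are compact, so all problems of type $\cP$ have index bundle
$\eta$.

Recall that $J(\eta)=0$ means that the sphere bundle of $\eta$ is stably fiber
homotopically trivial. We call $\eta$ \emph{$J$-trivial on} an open set $U\subset\LL$ if
$J(e^*\eta)=0$ for every map $e$ of a finite $CW$-complex into $U$. Put
\[
q(\eta)=\min\{\dim P:\ P\text{ a finite complex},\ e\colon P\to\LL,\ J(e^*\eta)\ne0\},
\]
with $q(\eta)=\infty$ if $J(\eta)=0$. By cellular approximation, $q(\eta)$ is the dimension
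of the first skeleton of $\LL$ on which $J(\eta)\ne0$. If it is finite, then
$1\le q(\eta)\le d$. Below $\dim$ is the covering dimension.

\begin{theorem}\label{th:main}
Let $\cP$ be a principal part and let $q=q(\eta)$. If $q<\infty$, then
\begin{itemize}
\item[i)] $\dim B\ge d-q$ for every problem of type $\cP$;
\item[ii)] for every such problem, either $B$ disconnects $\LL$, or $B$ cannot be deformed
in $\LL$ into a compact set of dimension less than $d-q$;
\item[iii)] some problem of type $\cP$ has $\dim B=d-q$.
\end{itemize}
If $q=\infty$, some problem of type $\cP$ has no bifurcation points.
\end{theorem}

The optimality statements come from a complete description of the possible sets $B$.

\begin{theorem}\label{th:sets}
A closed set $B\subset\LL$ is the bifurcation set of a problem of type $\cP$ if and only if
$\LL-B$ has a component on which $\eta$ is $J$-trivial. In this case the problem can be
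chosen semilinear, with linear boundary conditions.
\end{theorem}

We now bound $q$ in terms of the symbol. Let $\gamma_j$, $j\geq 1$, be closed $4j$-forms on
$\LL$ representing, up to a common sign, the components $\ch_{2j}(\eta\otimes\C)$ of the
Chern character. In general these classes are determined from the principal symbols by the
family index theorem for boundary problems \cite{MSS}. Under $H_3$ they are explicit. Let
$\mathsf p$ be the principal symbol of $\cL$, and put
$\sigma=\mathsf p(\la,x,\xi)\mathsf p(\nu,x,\xi)^{-1}$, extended by the identity for
$x\notin K_0$. By the Agranovich reduction and Fedosov's formula
(\cite[Theorem 4.1.1 and Appendix C]{Pe1}, \cite[Section 4]{Pe2}) we may take
\begin{equation}\label{fed}
\gamma_j=\frac{(n+2j-1)!}{(2\pi i)^{n+2j}(2n+4j-1)!}
\oint_{S^{2n-1}}\tr(\sigma^{-1}d\sigma)^{2n+4j-1}.
\end{equation}
Here $S^{2n-1}$ encloses $K_0\times\{0\}$ and $\oint$ is integration along the fiber. Let
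$b_2=\frac16$, $b_4=-\frac1{30},\dots$ be the Bernoulli numbers.

\begin{theorem}\label{th:num}
Let $M$ be a closed connected spin manifold of dimension $4l>0$, let $e\colon M\to\LL$ be
smooth, and put
\[
\hat a(M,e)=\int_M\hat A(M)\,\exp\Big(\sum_{j\ge1}\frac{b_{2j}}{4j}\,e^*\gamma_j\Big).
\]
If $\hat a(M,e)\notin\Z$, or if $l$ is odd and $\hat a(M,e)\notin2\Z$, then
$q(\eta)\le4l$. Hence $\dim B\ge d-4l$ for every problem of type $\cP$.
\end{theorem}

Let $\mu_l$ be the denominator of $b_{2l}/4l$ if $l$ is even, and twice this denominator if
$l$ is odd. Thus $\mu_l=48,240,1008,480,\dots$. For $e\colon S^{4l}\to\LL$ let $\deg(e)$ be
the integer $\int_{S^{4l}}e^*\gamma_l$.

\begin{corollary}\label{co:sph}
If $\mu_l$ does not divide $\deg(e)$ for some smooth $e\colon S^{4l}\to\LL$, then
$q(\eta)\le4l$, and $\dim B\ge d-4l$ for every problem of type $\cP$.
\end{corollary}

Under $H_3$, and for an embedding $e$ with image $\Sigma$, the number $\deg(e)$ is up to
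sign the degree $\deg(\sigma;\Sigma)$ of \cite{Pe2}. By von Staudt's theorem an odd prime
$p$ divides $\mu_l$ if and only if $p-1$ divides $2l$. So the main estimate of \cite{Pe2}
is contained in the case $4l=2(p-1)$ of the corollary.

\begin{remark}
The modulus $\mu_l$ is optimal. If $\LL=S^{4l}$ and $\mu_l$ divides $\deg(\mathrm{id})$,
then $J(\eta)=0$ by the computation of $J(S^{4l})$ \cite{Ad,Qu}, and $B$ may be empty. The
alternative in ii) is needed, since by Theorem \ref{th:sets} the boundary of a small disk
always occurs as a bifurcation set. If $q<d$, then ii) shows that a set $B$ which does not
disconnect $\LL$ is not contractible in $\LL$. If $q=d$, then $B$ may be a single point.
\end{remark}

\section{The $J$-homomorphism and bifurcation of Fredholm maps}

Let $X,Y$ be infinite dimensional real Banach spaces and $O$ a neighborhood of $0$ in $X$.
We consider continuous maps $f\colon\LL\times O\to Y$ with $f(\la,0)=0$, such that each
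$f_\la$ is $C^1$ and $Df_\la(x)$ is a Fredholm operator of index $0$, norm continuous in
$(\la,x)$. Put $L_\la=Df_\la(0)$. Let $B(f)$ be the closed set of those $\la$ for which
$(\la,0)$ is a limit of zeroes of $f$ with $x\neq0$. If $V\subset Y$ is finite dimensional
and $\im L_\la+V=Y$ for all $\la$, the spaces $E_\la=L_\la^{-1}(V)$ form a vector bundle,
whose stable class is $\Ind L$.

We will use the following known facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 1.2.1]{Pe1}. If such a family is parametrized by a finite
connected complex, some $L_\la$ is invertible, and $J(\Ind L)\ne0$, then
$B(f)\ne\emptyset$.
\item[(F2)] Stable spherical fibrations over a finite complex $P$ are classified by
$[P,BG]$, and $BG$ is an infinite loop space \cite{BV,MM}. Thus there is a generalized
cohomology theory $h^*$ with a natural inclusion $J(P)\subset h^0(P)=[P,BG]$.
\item[(F3)] Let $G_N$ be the monoid of homotopy equivalences of $S^{N-1}$. For $j\le N-3$
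the map $\pi_j(G_N)\to\pi_j(G)$ is bijective, and these groups are finite. This follows
from the theorems of Freudenthal and Serre; see \cite[Chapter 3]{MM}.
\end{itemize}

\begin{proposition}\label{pr:nec}
If $L_\nu$ is invertible, then $\nu\notin B(f)$, and $\Ind L$ is $J$-trivial on the
component $U_0$ of $\LL-B(f)$ which contains $\nu$.
\end{proposition}

\begin{proof}
The first assertion follows from the implicit function theorem. Every compact subset of
$U_0$ lies in a compact connected polyhedron $P\subset U_0$ containing $\nu$. The
restriction of $f$ to $P\times O$ has no bifurcation points, so $J(\Ind L|_P)=0$ by (F1).
\end{proof}

Covering dimension alone does not allow one to move a complex off $B(f)$ by general
position, because $B(f)$ may be wildly embedded. The next lemma avoids this difficulty.

\begin{lemma}\label{le:link}
Let $B\subset\LL$ be closed, let $\eta$ be $J$-trivial on $\LL-B$, and let
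$e\colon P\to\LL$ be a map of a finite complex. If $B$ can be deformed in $\LL$ into
$\LL-e(P)$, then $J(e^*\eta)=0$.
\end{lemma}

\begin{proof}
Since $\LL$ is an ANR, the deformation extends to a neighborhood of $B$. After shrinking
and smoothing we obtain a compact submanifold $W$ of codimension $0$, with $B$ in its
interior, and a smooth homotopy $H_t\colon W\to\LL$ such that $H_0$ is the inclusion and
$H_1(W)\cap e(P)=\emptyset$.

Choose an embedding $j\colon\LL\to\R^a$ and write $S^a=\R^a\cup\{\infty\}$. The maps
$x\mapsto(x,tj(x))$, followed by the maps $x\mapsto(H_t(x),j(x))$, form an isotopy of
embeddings of $W$ in $\LL\times\R^a$. It extends to a compactly supported ambient isotopy
\cite[Theorem 8.1.3]{Hi}, whose final diffeomorphism $\Psi$ sends $W\times\{0\}$ into
$(\LL-e(P))\times\R^a$. Therefore
\[
e\times\mathrm{id}\colon(P\times S^a,P\times\infty)\to(\LL\times S^a,\LL\times\infty)
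\]
is homotopic, as a map of pairs, to the map $\Psi^{-1}\circ(e\times\mathrm{id})$, which
misses $W\times\{0\}$.

The class $\alpha=J(\eta)\in h^0(\LL)$ vanishes on the compact manifold
$\LL-\operatorname{int}W$. So it comes from $h^0(\LL,\LL-W)$, and its suspension
$\Sigma^a\alpha\in h^a(\LL\times S^a,\LL\times\infty)$ comes from
$h^a(\LL\times S^a,\LL\times S^a-W\times\{0\})$. It follows that
$\Sigma^a(e^*\alpha)=(e\times\mathrm{id})^*\Sigma^a\alpha=0$. Suspension is an isomorphism,
so $e^*\alpha=0$.
\end{proof}

\begin{theorem}\label{th:abs}
If some $L_\nu$ is invertible and $q=q(\Ind L)<\infty$, then $\dim B(f)\ge d-q$. Moreover,
either $B(f)$ disconnects $\LL$, or it cannot be deformed in $\LL$ into a compact set of
dimension less than $d-q$.
\end{theorem}

\begin{proof}
If $B=B(f)$ disconnects $\LL$, then $\dim B\ge d-1\geq d-q$ \cite[Chapter IV]{HW}.
Otherwise $\Ind L$ is $J$-trivial on $\LL-B$, by Proposition \ref{pr:nec}. Suppose that $B$
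can be deformed into a compact set $C$ with $\dim C<d-q$.

Triangulate $\LL$ and let $\LL'$ be the $(d-q-1)$-skeleton. The cover of $C$ by the open
stars of the vertices has a refinement of order at most $d-q$. A subordinate partition of
unity gives a map $C\to\LL'$ homotopic in $\LL$ to the inclusion. Thus $B$ can be deformed
into $\LL'$.

Take $e\colon P\to\LL$ with $\dim P=q$ and $J(e^*\Ind L)\ne0$. By general position we may
assume that $e(P)$ misses the polyhedron $\LL'$. This contradicts Lemma \ref{le:link}. The
dimension estimate follows by taking $C=B$.
\end{proof}

A nonzero Stiefel--Whitney or Wu class of degree $j$ remains nonzero on the $j$-skeleton,
and so forces $q\le j$. For smooth $\LL$, Theorem \ref{th:abs} therefore contains the
dimension estimates of \cite[Section 3]{Pe2} and \cite{Wa}.

We turn to the converse. Let $Z$ be a Euclidean space and $F\subset\LL\times Z$ a smooth
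subbundle of rank $N\ge d+3$. Denote by $\pi_\la$ the orthogonal projection onto $F_\la$
and by $S(F)$ the unit sphere bundle.

\begin{lemma}\label{le:phi}
Let $U\subset\LL$ be open, let $U_0$ be a component of $U$ on which $[F]$ is $J$-trivial,
and let $\nu\in U_0$. There are smooth maps $\tau\colon S(F|_U)\to S^{N-1}$ and
$\Phi\colon U\times Z\to\R^N$ such that $\Phi_\la(0)=0$ and
\begin{equation}\label{pos}
\Phi_\la(z)\ \text{ is a positive multiple of }\
\tau_\la\big(\pi_\la z/|\pi_\la z|\big)\quad\text{whenever }\pi_\la z\ne0.
\end{equation}
For $\la=\nu$, the linear map $D\Phi_\nu(0)$ also has the property \eqref{pos}.
\end{lemma}

\begin{proof}
Triangulate $U_0$ and exhaust it by finite subcomplexes $P_1\subset P_2\subset\cdots$. Let
$\mathcal S_i$ be the set of homotopy classes of maps $S(F|_{P_i})\to S^{N-1}$ of degree
$\pm1$ on every fiber. These maps are the sections of a bundle over $P_i$ with fiber $G_N$.
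By hypothesis and (F3), $\mathcal S_i$ is nonempty, and by (F3) and obstruction theory it
is finite. Hence $\varprojlim\mathcal S_i\ne\emptyset$. The homotopy extension property now
gives a continuous $\tau\colon S(F|_{U_0})\to S^{N-1}$ of degree $\pm1$ on every fiber.
Over the other components of $U$ let $\tau$ be constant.

Over a disk centered at $\nu$, the map $\tau$ is homotopic to a smooth family of linear
isometries $\Theta_\la\colon F_\la\to\R^N$. We may therefore assume that $\tau=\Theta$ over
a smaller disk $D$ and, by approximation, that $\tau$ is smooth. Choose a smooth
$\rho\ge0$ supported in $D$ with $\rho(\nu)=1$, and set
\[
\Phi_\la(z)=\rho(\la)\Theta_\la\pi_\la z+
e^{-1/|\pi_\la z|^2}\,\tau_\la\big(\pi_\la z/|\pi_\la z|\big),
\]
the last term being $0$ when $\pi_\la z=0$. This map is smooth and satisfies \eqref{pos},
and $D\Phi_\nu(0)=\Theta_\nu\pi_\nu$.
\end{proof}

\begin{lemma}\label{le:eps}
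Let a number $\eps_K>0$ be given for each compact $K\subset U$. There is a smooth
$\eps\colon\LL\to[0,\infty)$, positive exactly on $U$, such that $\eps\Phi$ extended by
zero is smooth on $\LL\times Z$, and every $\la\in U$ lies in a compact $K\subset U$ with
$\eps(\la)\le\eps_K$.
\end{lemma}

\begin{proof}
Let $\{\chi_i\}$ be a locally finite partition of unity on $U$ with compact supports $K_i$.
Put $\eps=\sum\eps_i\chi_i$, where $0<\eps_i\le\eps_{K_i}$ is so small that the $C^i$-norms
of $\eps_i\chi_i$ and $\eps_i\chi_i\Phi$ on $\LL\times\{|z|\le i\}$ are at most $2^{-i}$.
For $\la\in U$ take $K=K_i$, where $\eps_i$ is largest among the indices with
$\chi_i(\la)>0$.
\end{proof}

\begin{proposition}\label{pr:conv}
Let $L$ be a smooth family of Fredholm operators of index $0$. Let $B\subset\LL$ be closed,
and let $\Ind L$ be $J$-trivial on a component of $\LL-B$. Then $B=B(f)$ for a smooth
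family $f$ whose linearization is a finite rank perturbation of $L$ and is invertible at
some point.
\end{proposition}

\begin{proof}
Take $V\cong\R^N$ and $E$ as above, with $N\ge d+3$, and a projection $Q$ of $Y$ onto $V$.
By compactness there is a bounded linear map $\iota\colon X\to Z$, with $\dim Z<\infty$,
which is injective on every $E_\la$. Apply the two lemmas to $F=\iota(E)$ and $U=\LL-B$,
with $\eps_K=1$. Put
\[
f(\la,x)=(I-Q)L_\la x+\eps(\la)\Phi_\la(\iota x).
\]
By \eqref{pos}, the zero set of $f_\la$ is $E_\la$ for $\la\in B$ and $\{0\}$ for
$\la\in U$. For the same reason $Df_\nu(0)$ is injective, and hence invertible.
\end{proof}

\section{Proof of the main theorem}

Fix an integer $s>n/2+\max k_i$, write $\|\cdot\|_j$ for the norm of $H^j(\Omega)$, and put
\[
X=H^{k+s}(\Omega;\R^m),\qquad
Y=H^s(\Omega;\R^m)\times\prod_{i=1}^rH^{k+s-k_i-1/2}(\partial\Omega).
\]
Under $H_1$, the problem \eqref{bvp} induces a smooth family of Fredholm maps from a
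neighborhood of $0$ in $X$ to $Y$. By elliptic regularity its bifurcation set is that of
\eqref{bvp}. For these facts, in which $H_3$ plays no role, see
\cite[Propositions 5.2.1 and 5.2.2]{Pe1}. Under $H_2$ the linearization at $\nu$ is
invertible, so the index is $0$.

Hence i) and ii) of Theorem \ref{th:main} follow from Theorem \ref{th:abs}, and the
necessity in Theorem \ref{th:sets} follows from Proposition \ref{pr:nec}. For the
sufficiency we need a local substitute for the map used in Proposition \ref{pr:conv}.

\subsection{The auxiliary operator}
We regard differential forms on $\bar\Omega$ as functions with values in $\R^{2^n}$, and
scalar functions as $0$-forms. The component of degree zero of a form $v$ is denoted by
$v^0$, and the mean value of a function $g$ over $\Omega$ by $\overline g$.

\begin{lemma}\label{le:aux}
For every $k\ge1$ there is a real boundary value problem $(\cA,\cC)$ on forms, of order $k$
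and index $0$, which satisfies $H_1$ and has the following properties. Constant $0$-forms
solve $\cA v=0$, $\cC v=0$. If $v\in H^{k+s}$ and $\cC v=0$, then
\begin{equation}\label{aux}
\overline{(\cA v)^0}=0,\qquad \|v-\overline{v^0}\|_{k+s}\le C\|\cA v\|_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cD=d-d^*$, and let $\mathbf n v$ be the contraction of $v|_{\partial\Omega}$ with the
unit normal. Put
\[
\cA v=(-1)^{\lfloor k/2\rfloor}\cD^kv+(v-v^0),\qquad
\cC v=(\mathbf n v,\mathbf n\cD v,\dots,\mathbf n\cD^{k-1}v).
\]
The map $\mathbf n$ takes values in $\bigwedge T^*\partial\Omega$. This bundle is stably
trivial, because $T^*\partial\Omega$ is, and its rank $2^{n-1}$ exceeds $n-1$. So it is
trivial, and $\cC$ consists of scalar conditions as in \eqref{bvp}.

The problem $(d+d^*,\mathbf n)$ is the absolute boundary problem for the de Rham complex.
It is elliptic and self-adjoint, and so of index $0$ \cite[Section 4.1]{Gi}. Conjugation by
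$i^{\deg}$ preserves the boundary condition and turns $d+d^*$ into $i\cD$. Thus
$(\cD,\mathbf n)$ is elliptic of index $0$.

The determinant of the symbol of $\cD^k$ is a constant times a power of $|\xi|^2$. If $v$
is a decaying solution of the half-line model problem for $(\cD^k,\cC)$, then
$\cD^{k-1}v,\dots,\cD v,v$ vanish in turn, since each solves the model problem for
$(\cD,\mathbf n)$. So $H_1$ holds. The operator $(\cD^k,\cC)$ is a composition of $k$
operators of the form $(\cD,\mathbf n)\oplus\mathrm{id}$, and has index $0$. The same is
then true of $(\cA,\cC)$.

By Green's formula $\cD$ is skew-symmetric on forms with $\mathbf n v=0$. If $\cC v=0$,
this gives $\langle\cA v,1\rangle=0$, which is the first assertion in \eqref{aux}. It also
gives $\langle\cA v,v\rangle\ge\|v-v^0\|_0^2$. So if in addition $\cA v=0$, then $v=v^0$
and $\cD^kv=0$. The identity $\|\cD^{j}v\|_0^2=-\langle\cD^{j+1}v,\cD^{j-1}v\rangle$,
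$1\le j<k$, then yields $\cD v=0$, and $v$ is constant. Thus the kernel consists of the
constant $0$-forms, and the estimate follows from the Fredholm property.
\end{proof}

\subsection{Proof of the sufficiency in Theorem \ref{th:sets}}
Let $U=\LL-B$, let $\eta$ be $J$-trivial on the component $U_0$ of $U$, and fix
$\nu\in U_0$. Write $\cP=(\cL,\cB)$, and let $T_\la\colon X\to Y$ be the induced operators.

Let $Y_0$ consist of those $(f,g)\in Y$ for which $g^i=0$ whenever $k_i=0$. By the
Shapiro--Lopatinskij condition, the coefficient rows of the boundary operators of order
zero are linearly independent at every point. Their values can therefore be prescribed
arbitrarily, so that $\im T_\la+Y_0=Y$. By density and compactness there are smooth,
linearly independent $y_j=(f_j,g_j)\in Y_0$, $1\le j\le N$, with $N\ge d+3$, such that
\[
\tilde T_\la\colon X\times\R^N\to Y,\qquad \tilde T_\la(u,c)=T_\la u+\sum_jc_jy_j,
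\]
is onto for all $\la$. The kernels $E_\la$ of $\tilde T_\la$ form a smooth bundle of rank
$N$ which represents $\eta$, and they consist of smooth elements. By compactness of $S(E)$
there is a smooth $N'\times m$ matrix function $\phi$ on $\bar\Omega$ such that
\[
\iota(u,c)=(c,\overline{\phi u})\in Z=\R^{N+N'}
\]
is injective on every $E_\la$. Uniformly in $\la$ we have
\begin{equation}\label{unif}
\operatorname{dist}\big((u,c),E_\la\big)\le C\|\tilde T_\la(u,c)\|_Y,\qquad
\|u\|_{k+s}+|c|\le C|\iota(u,c)|\ \text{ on }E_\la .
\end{equation}

Let $\tau,\Phi$ be given by Lemma \ref{le:phi} for $F=\iota(E)$. We introduce as new
unknowns an $N$-tuple $v$ and an $N'$-tuple $w$ of forms, and consider the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\cL_\la u+\textstyle\sum_jv_j^0f_j=0,&\qquad&\cB_\la u+\textstyle\sum_jv^0_jg_j=0,\\
&\cA v=\eps\,\Phi_\la(v^0,w^0),&&\cC v=0,\\
&\cA w=\eps\,(\phi u-w^0),&&\cC w=0.
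\end{aligned}\right.
\end{equation}
The equations on the left hold in $\Omega$ and those on the right on $\partial\Omega$. The
operators $\cA,\cC$ act on each entry, and all the coupling terms are evaluated pointwise.
Put $t=\|u\|_{k+s}+\|v\|_{k+s}+\|w\|_{k+s}$.

\begin{lemma}\label{le:key}
For every compact $K\subset U$ there is $\eps_K>0$ such that, for $\la\in K$ and
$0<\eps\le\eps_K$, the system \eqref{sys} has no solution with $0<t\le1$. If $\nu\in K$,
the same holds for the linearization of \eqref{sys} at $\la=\nu$.
\end{lemma}

\begin{proof}
Suppose that there is such a solution, and let $z=(v^0,w^0)\colon\bar\Omega\to Z$. The
constants below depend on $K$, but not on $\la$, $\eps$ or the solution. Put
$c=\overline{v^0}$. Since $\eps>0$, the first part of \eqref{aux} gives
\begin{equation}\label{mean}
\overline{\Phi_\la(z)}=0,\qquad \overline{w^0}=\overline{\phi u}.
\end{equation}
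In particular $\overline z=\iota(u,c)$.

Since $s>n/2$, $\Phi_\la(0)=0$ and $t\le1$, we have $\|\Phi_\la(z)\|_s\le Ct$. The second
part of \eqref{aux} therefore gives
\[
\|v-c\|_{k+s}+\|w-\overline{w^0}\|_{k+s}\le C\eps t .
\]
By the first line of \eqref{sys}, $\tilde T_\la(u,c)=\sum_j(c_j-v^0_j)y_j$, and this has
norm at most $C\eps t$. By \eqref{unif} there is $(u',c')\in E_\la$ at distance at most
$C\eps t$ from $(u,c)$. Let $a=\iota(u',c')\in F_\la$. The Sobolev embedding and
\eqref{unif} yield
\[
\sup_{x}|z(x)-a|\le C\eps t,\qquad t\le C|a|+C\eps t .
\]
For small $\eps$ it follows that $a\ne0$ and that $|\pi_\la z(x)-a|\le C\eps|a|$ for all
$x$.

Now $\tau$ is uniformly continuous on $S(F|_K)$. So, if $\eps$ is small enough,
\eqref{pos} implies
\[
\big\langle\Phi_\la(z(x)),\,\tau_\la(a/|a|)\big\rangle>0\qquad\text{for all }x\in\Omega .
\]
This contradicts \eqref{mean}. We have used only \eqref{pos} and the bound on
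$\|\Phi_\la(z)\|_s$. Both hold for $D\Phi_\nu(0)$, which proves the last assertion.
\end{proof}

Substitute in \eqref{sys} the function $\eps=\eps(\la)$ which Lemma \ref{le:eps} associates
with these numbers $\eps_K$. We obtain a smooth semilinear problem of the form \eqref{bvp},
parametrized by all of $\LL$, with linear boundary conditions. The coupling terms have
order zero and, since $y_j\in Y_0$, they do not occur in boundary conditions of order zero.
So the principal part is $\cP\oplus\mathcal Q$, where $\mathcal Q$ is the sum of $N+N'$
copies of the principal part of $(\cA,\cC)$. Hence $H_1$ holds and the index is $0$. By
Lemma \ref{le:key} the linearization at $\nu$ is injective, so $H_2$ holds as well.

By the same lemma, no point of the open set $U$ is a bifurcation point. If $\la\in B$, then
$\eps(\la)=0$ and $(u,v,w)=(u,c,0)$ is a solution for every $(u,c)\in E_\la$. So $\la$ is a
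bifurcation point. Thus the bifurcation set is exactly $B$. \qed

\begin{remark}
If $\tau$ is taken constant over all of $U$ and $\rho=0$, the construction realizes every
closed set $B$, including the empty one, at the price of losing $H_2$. So $H_2$ cannot be
dropped, whatever $\cP$ is. An abstract example of this kind appears in
\cite[Section 1.2]{Pe1}.
\end{remark}

\subsection{End of the proof of Theorem \ref{th:main}}
If $q=\infty$, apply Theorem \ref{th:sets} with $B=\emptyset$. If $q<\infty$, let $B$ be
the $(d-q)$-skeleton of a triangulation of $\LL$. Its complement deformation retracts onto
the dual $(q-1)$-skeleton. By the definition of $q$, the class $\eta$ is $J$-trivial on
$\LL-B$, and Theorem \ref{th:sets} gives iii). \qed

\subsection{Proof of Theorem \ref{th:num} and Corollary \ref{co:sph}}
The expansion
\[
\log\frac{x/2}{\sinh(x/2)}=-\sum_{j\geq1}\frac{b_{2j}}{2j}\frac{x^{2j}}{(2j)!}
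\]
gives $\log\hat A(\eta)=-\sum_j\frac{b_{2j}}{4j}\ch_{2j}(\eta\otimes\C)$. Hence
$\hat a(M,e)=\langle\hat A(M)\hat A(E),[M]\rangle$, where $\pi\colon E\to M$ is a bundle of
large rank $N$ representing one of the classes $\pm e^*\eta$.

Suppose that $J(e^*\eta)=0$. Then $w_1(E)=w_2(E)=0$, and there is a smooth map
$S(E)\to S^{N-1}$ of degree $\pm1$ on every fiber. The preimage $M'$ of a regular value is
a closed $4l$-manifold, and $TM'$ is stably isomorphic to $\pi^*(TM\oplus E)$. So $M'$ is
spin. For a suitable orientation $\pi\colon M'\to M$ has degree one, and therefore
$\hat a(M,e)$ is the $\hat A$-genus of $M'$. By \cite{AH} this is an integer, which is even
if $l$ is odd. Thus the hypothesis of the theorem forces $J(e^*\eta)\ne0$, that is,
$q(\eta)\le4l$.

For $M=S^{4l}$ we have $\hat a(M,e)=\frac{b_{2l}}{4l}\deg(e)$. The reduced numerator of
$b_{2l}/4l$ is odd, and the corollary follows. \qed

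\section{Other results}

\subsection{Complex coefficients}
Suppose that $\cP$ is obtained from a family with complex coefficients by forgetting the
complex structure, and let $\zeta\in\tilde K(\LL)$ be the complex index bundle. For a map
$e\colon S^{2j}\to\LL$ put $\deg_\C(e)=\langle\ch_j(e^*\zeta),[S^{2j}]\rangle$. Under $H_3$
this is, up to sign, the degree of the complex symbol used in \cite[Section 5]{Pe2}, where
odd degrees on $S^2$ and $S^4$ are treated.

\begin{corollary}\label{co:cx}
Suppose that $j\equiv1\bmod4$ and $\deg_\C(e)$ is odd, or that $j=2l$ and $\mu_l$ does not
divide $2\deg_\C(e)$. Then $\dim B\ge d-2j$ for every problem of type $\cP$.
\end{corollary}

\begin{proof}
In the first case the realification $\tilde K(S^{2j})\to\widetilde{KO}(S^{2j})=\Z_2$ is
onto, and $J$ is injective on this group \cite{Ad}. So $q(\eta)\le2j$. In the second case
$\eta\otimes\C=\zeta+\bar\zeta$ gives $\deg(e)=\pm2\deg_\C(e)$, and Corollary \ref{co:sph}
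applies.
\end{proof}

\subsection{Examples}
Let $V\subset\LL\times\C^m$ be any smooth complex subbundle, with orthogonal projections
$\Pi_\la$. On the unit disk of $\C$ consider the Riemann--Hilbert operator
\[
u\mapsto\big(\bar\partial u,\ \re\,(\bar x\Pi_\la+I-\Pi_\la)u|_{\partial\Omega}\big),
\qquad u\colon\bar\Omega\to\C^m.
\]
Every holomorphic $u$ can be written uniquely as $a+(x\Pi_\la+I-\Pi_\la)h$, with
$a\in V_\la$ and $h$ holomorphic. The boundary operator takes it to $\re(\bar xa+h)$. So
the operator is onto, and its kernel is given by $h=-x\bar a+ib$, $b\in\R^m$. The kernel
bundle is therefore $V_\R\oplus\R^m$.

Adding copies of the scalar problem $(\bar\partial u,\re(xu))$, which has index $-1$, we
obtain a principal part of index $0$ with $\eta=[V_\R]$. Problems of this type exist by
Theorem \ref{th:sets}. Thus the realification of every complex bundle occurs as $\eta$.

For instance, let $\LL$ be the product of $S^4$ with a closed connected manifold, and let
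$V$ be pulled back from a bundle on $S^4$ with $c_2=6$. Then $\eta$ is six times a class
coming from $S^4$, so all its Stiefel--Whitney and Wu classes of positive degree vanish.
The estimates of \cite{Pe2,Wa} do not apply. However, $\deg(e)=\pm12$ on the factor $S^4$
and $\mu_1=48$. Hence $q=4$, and the least dimension of $B$ is $d-4$.

\subsection{The auxiliary equations are needed}
One may ask whether the summand $\mathcal Q$ can always be omitted in Theorems
\ref{th:main} and \ref{th:sets}. By Proposition \ref{pr:conv} it can if nonlocal terms of
finite rank are allowed. For differential equations the answer is negative.

Let $\Omega=\{x\in\C:1<|x|<2\}$ and $\LL=\R/2\pi\Z$. Put $\theta_\la=0$ on the inner circle
and $\theta_\la=2\la$ on the outer one. For complex valued $u$ let
\[
\cP_\la u=\big(\bar\partial u,\ \im(e^{-i\theta_\la}u)|_{\partial\Omega}\big).
\]
This Riemann--Hilbert problem has index $0$, and Laurent series show that it is invertible
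at $\la=\pi/4$.

\begin{proposition}
For this principal part $\eta=0$. Nevertheless, every problem \eqref{bvp} whose principal
part is exactly $\cP$ has a bifurcation point.
\end{proposition}

\begin{proof}
The family is a pullback by the double cover of the circle, and
$\widetilde{KO}(S^1)=\Z_2$. So $\eta=0$.

The problem has the form
\[
\bar\partial u+A(\la,x)u+O(|u|^2+|Du|^2)=0,\qquad \im(e^{-i\theta_\la}u)+O(|u|^2)=0,
\]
with $A$ real linear. We look for solutions $u=te^w$ with $t>0$ small and $\la\in\R$.
Divide the first equation by $te^w$ and the second by $te^{\re w}$. The second becomes
$\sin(\im w-\theta_\la)=O(t)$, and we invert the sine near $0$. It is then enough to solve
\begin{equation}\label{rh}
\mathcal T(w,\la)=\mathcal K(w,\la)+t\mathcal R_t(w,\la)
\end{equation}
in $\mathcal X=\{w\in H^{1+s}(\Omega;\C):\re\overline w=0\}\times\R$, where $\overline w$
is the mean value and
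\[
\mathcal T(w,\la)=(\bar\partial w,\ \im w|_{\partial\Omega}-\theta_\la),\qquad
\mathcal K(w,\la)=(-e^{-w}A(\la,x)e^w,\ 0).
\]
On every ball of $\mathcal X$ the remainder $\mathcal R_t$ is bounded and Lipschitz into
$Y$, uniformly for small $t$.

The linear operator $\mathcal T\colon\mathcal X\to Y$ has index $0$. If
$\mathcal T(w,\la)=0$, then $\im w=2\la\log_2|x|$ has a single valued harmonic conjugate.
This forces $\la=0$, and then $w=0$. So $\mathcal T$ is invertible.

The map $\mathcal K$ is compact, and $|e^{-w}Ae^w|\le\sup|A|$ pointwise. By the $L^p$
estimate with $p>2$, the solutions of $\mathcal T=\kappa\mathcal K$, $0\le\kappa\le1$, are
bounded in $W^{1,p}\times\R$. By bootstrapping they are bounded in $\mathcal X$. Hence
$I-\mathcal T^{-1}\mathcal K$ has Leray--Schauder degree $1$ on a large ball, and it is
bounded away from zero on the boundary of this ball.

For small $t$ the term $t\mathcal T^{-1}\mathcal R_t$ is a small contraction. By homotopy
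invariance of the degree for condensing maps \cite{Nu}, the equation \eqref{rh} has a
solution $(w_t,\la_t)$ in the ball. The nonzero solutions $te^{w_t}$ tend to $0$ in
$H^{1+s}$, so every limit point of $\la_t$ as $t\to0$ is a bifurcation point.
\end{proof}

Thus a principal part can force bifurcation for reasons which disappear when equations are
added, and which the index bundle does not detect. We do not determine for which principal
parts the bound $d-q$ is attained without the summand $\mathcal Q$.

\end{document}
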